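\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
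\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\mre}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Liquid crystals and a rigid body with rough data]{Interaction of liquid crystals with a rigid body for initial data in $\BMO^{-1}\times\BMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simplified Ericksen-Leslie model, coupled to a freely moving rigid body in a bounded container, is studied for initial velocities in $\BMO^{-1}$ and initial directors in $\BMO$.
We prove local strong well-posedness for data which are small at small scales, and we show that this condition is necessary for the existence of a solution with small Koch-Tataru norm.
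Small data give rise to global solutions which converge exponentially to an equilibrium.
The proofs rest on an off-diagonal estimate for the fluid-structure semigroup and on a trace inequality for Carleson measures.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Eri62} and Leslie \cite{Les68}, a nematic liquid crystal is described by a velocity $u$ and a unit vector field $d$, the director.
Lin's simplified version \cite{Lin89} couples the Navier-Stokes equations to a transported harmonic map heat flow.
On bounded domains, its strong solutions were studied by Hieber, Nesensohn, Pr\"uss and Schade \cite{HNPS16}, and Choudhury, Hussein and Tolksdorf \cite{CHT18} reached the scaling-invariant class $\rL^3\times\rW^{1,3}$.
On the whole space, Koch and Tataru \cite{KT01} solved the Navier-Stokes equations for small data in $\BMO^{-1}$, and Wang \cite{Wang11} extended their theorem to liquid crystals with $(u_0,d_0)$ in $\BMO^{-1}\times\BMO$.

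The interaction of this model with a rigid body was first analyzed by Binz, Brandt, Hieber and Roy \cite{BBHR}.
They proved local strong well-posedness, and global strong well-posedness near constant equilibria, for data in $\mathrm{B}^{2-2/p}_{qp}$ with $2/p+3/q<1$.
Velocity and director are thus of class $\rC^1$ and satisfy the boundary conditions at time zero.
Brandt and Nguyen \cite{BN26} recently constructed global weak solutions of finite energy for a director with values in a hemisphere and with Dirichlet conditions; see \cite{GRZ23} for a $Q$-tensor model.
For a rigid body in a Newtonian fluid we refer to Takahashi \cite{Tak03}, to Geissert, G\"otze and Hieber \cite{GGH13}, and to Maity and Tucsnak \cite{MT18}, whose global result includes the critical spaces $\mathrm{B}^{3/q-1}_{qp}$ with $q<3$.

Here we extend both theorems of \cite{BBHR} to $\BMO^{-1}\times\BMO$.
This requires two derivatives less for the velocity and one less for the director, and no compatibility conditions.
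The director may be discontinuous and may have infinite energy.
We also prove a converse: every solution with small Koch-Tataru norm has initial values in this class.
We are not aware of an earlier proof of these results even for the Navier-Stokes equations in a fixed bounded domain with the no-slip condition.

The main obstacle is the boundary.
The proof in \cite{KT01} uses the decay of the Oseen kernel and the fact that the Helmholtz projection commutes with the heat semigroup; see Auscher and Frey \cite{AF17} for an operator theoretic version.
Neither tool is available here.
The $\rL^\infty$-theory of the Stokes semigroup \cite{AGH15,GS24} concerns solenoidal data, and Abe's estimate \cite{Abe16} of $\mre^{-tA}\bP\mdiv F$ in $\rL^\infty$ involves $\nabla F$.
We prove a scaling-invariant off-diagonal estimate for this operator.
As in \cite{AGH15}, we localize by means of the resolvent estimates of Farwig and Sohr \cite{FS94} and use that the pressure is harmonic.
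The decay comes from the fact that, far from the source, the gradient of the solution is concentrated in a thin boundary layer.
The commutation is replaced by a duality argument and a trace inequality for Carleson measures.
Finally, the velocity of the body turns out to be less singular at $t=0$ than that of the fluid, so that the terms created by the motion of the domain are subcritical.

The article is structured as follows.
Section~\ref{sec:main} contains the model and the results, and Section~\ref{sec:change} the transformation to a fixed domain.
The linear estimates are established in Section~\ref{sec:lin}.
The local result and its converse are proved in Section~\ref{sec:local}, and the global result in Section~\ref{sec:global}.

\section{Description of the model and main results}\label{sec:main}

Let $\cO\subset\R^3$ be a bounded $\rC^3$-domain.
Let $\cS_0\subset\cO$ be the closure of a $\rC^3$-domain with center of mass at the origin, such that $\cF_0\coloneqq\cO\setminus\cS_0$ is connected.
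At time $t$, the body occupies $\cS(t)=h(t)+Q(t)\cS_0$ with $Q(t)\in\mathrm{SO}(3)$, and the liquid crystal fills $\cF(t)=\cO\setminus\cS(t)$.
The angular velocity $\Omega$ is given by $Q'Q^\top y=\Omega\times y$.
As in the analysis in \cite{BBHR}, the densities and all material constants are set equal to one.
We write $(\nabla u)_{ij}=\del_ju_i$, $\D u=\frac12(\nabla u+\nabla u^\top)$ and $\Sigma=2\D u-\nabla d^\top\nabla d-\pi\Id$.
The interaction problem reads
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\del_tu+(u\cdot\nabla)u&=\mdiv\Sigma,\quad\mdiv u=0&&\text{in }\cF(t),\\
\del_td+(u\cdot\nabla)d-\Delta d&=|\nabla d|^2d,\quad|d|=1&&\text{in }\cF(t),\\
u=0\text{ on }\del\cO,\quad u&=h'+\Omega\times(x-h)&&\text{on }\del\cS(t),\\
\del_\nu d&=0&&\text{on }\del\cF(t),\\
m_\cS h''=-\int_{\del\cS(t)}\Sigma\nu\rd\Gamma,\quad(J\Omega)'&=-\int_{\del\cS(t)}(x-h)\times\Sigma\nu\rd\Gamma.
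\end{aligned}
\right.
\end{equation}
Here $m_\cS$ and $J(t)$ are the mass and the inertia matrix of the body, $\nu$ is the outer normal of $\cF(t)$, and $\pi$ has mean value zero.
We always extend $u$ to $\cS(t)$ by the rigid velocity.
All other functions, in particular $\nabla d$, are extended by zero where necessary.

A \emph{strong solution on $(0,T]$} is a solution with $\cS(t)\subset\cO$ such that, for all $a>0$ and $p<\infty$, we have $h,Q\in\rW^{2,p}(a,T)$, and $u$, $d$, their derivatives $\del_t$, $\nabla$, $\nabla^2$ and $\nabla\pi$ are in $\rL^p(\{a<t<T,\ x\in\cF(t)\})$.
Following \cite{KT01}, we define for $0<T\le1$
\begin{equation*}
\|F\|_{\Y_T}\coloneqq\sup_{0<t<T}t\|F(t)\|_\infty+\sup_{x\in\R^3,\ r^2\le T}r^{-3}\int_0^{r^2}\!\!\int_{B(x,r)}|F|\rd y\rd t,
\end{equation*}
as well as $\|u\|_{\X_T}\coloneqq\||u|^2\|_{\Y_T}^{1/2}$ and $\|u\|_{\X_0}\coloneqq\lim_{T\to0}\|u\|_{\X_T}$.

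We turn to the initial data.
For $g\in\rL^2(\cU)$, where $\cU=\cO$ or $\cU=\cF_0$, and $0<R\le\infty$, set
\begin{equation*}
[g]_R\coloneqq\sup_{x\in\cU,\ r<R}\ \inf_c\Big(r^{-3}\int_{B(x,r)\cap\cU}|g-c|^2\Big)^{1/2},\qquad[g]_0\coloneqq\lim_{R\to0}[g]_R.
\end{equation*}
Thus $[g]_\infty$ is the seminorm of $\BMO(\cU)$, and $[g]_0=0$ means vanishing mean oscillation.
Let
\begin{equation*}
\cT\coloneqq\{\psi\in\rC_c^\infty(\cO)^3:\mdiv\psi=0,\ \D\psi=0\text{ near }\cS_0\}.
\end{equation*}
By $\BMO^{-1}$ we denote the space of functionals $u_0$ on $\cT$ of the form
\begin{equation*}
\langle u_0,\psi\rangle=-\int_\cO\Theta:\nabla\psi,\qquad\Theta\in\BMO(\cO)^{3\times3}.
\end{equation*}
We let $[u_0]_\infty$ and $[u_0]_0$ be the infima of $[\Theta]_\infty$ and $[\Theta]_0$ over all such $\Theta$.
The functional $u_0$ encodes the initial momentum of fluid and body together.
The initial conditions are that, as $t\to0$,
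\begin{equation}\label{eq:initial}
(h,Q)\to(0,\Id),\quad\int_\cO u(t)\cdot\psi\to\langle u_0,\psi\rangle\ \text{ for }\psi\in\cT,\quad\one_{\cF(t)}d(t)\to\one_{\cF_0}d_0\ \text{ in }\rL^1.
\end{equation}
Our first result is local well-posedness.

\begin{thm}\label{thm:local}
There are $\delta_0,\eps_0,C>0$, depending only on $\cO$ and $\cS_0$, with the following property.
If $u_0\in\BMO^{-1}$ and a measurable $d_0\colon\cF_0\to\bS^2$ satisfy $[u_0]_0+[d_0]_0\le\delta_0$, then \eqref{eq:system}, \eqref{eq:initial} has a strong solution on some interval $(0,T]$, and
\begin{equation*}
\|(u,\nabla d)\|_{\X_0}\le C([u_0]_0+[d_0]_0)\le\eps_0.
\end{equation*}
Two strong solutions with the same initial values and with $\|(u,\nabla d)\|_{\X_0}\le\eps_0$ coincide on their common interval of existence.
\end{thm}

For the global result, let $\eta_0>0$ be the minimum of the first eigenvalue of the fluid-structure operator $A$ from Section~\ref{sec:change} and the first positive Neumann eigenvalue of $\cF_0$.

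\begin{thm}\label{thm:global}
Let $0<\eta<\eta_0$ and $16\le p<\infty$.
There are $\delta_1,C>0$ such that the solution from Theorem~\ref{thm:local} exists on $(0,\infty)$ whenever $\delta\coloneqq[u_0]_\infty+[d_0]_\infty\le\delta_1$.
It satisfies
\begin{equation*}
\|(u,\nabla d)\|_{\X_1}+\sup_{t>0}\big(|h(t)|+|Q(t)-\Id|\big)\le C\delta
\end{equation*}
and $\dist(\cS(t),\del\cO)\ge\frac12\dist(\cS_0,\del\cO)$ for all $t$.
Moreover, there are a constant $d_\infty\in\bS^2$ and a position $(h_\infty,Q_\infty)$ such that, for $t\ge1$,
\begin{equation*}
\|u(t)\|_{\rW^{1,\infty}(\cO)}+\|d(t)-d_\infty\|_{\rW^{1,\infty}(\cF(t))}+|h(t)-h_\infty|+|Q(t)-Q_\infty|\le C\delta\mre^{-\eta t}.
\end{equation*}
The norm of $\mre^{\eta t}(\del_tu,\nabla^2u,\nabla\pi,\del_td,\nabla^2d)$ in $\rL^p(\{t>1,\ x\in\cF(t)\})$ is at most $C\delta$.
\end{thm}

The third result shows that the class of data cannot be enlarged within this class of solutions.

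\begin{thm}\label{thm:converse}
Consider a strong solution of \eqref{eq:system} on $(0,T]$ with $(h,Q)\to(0,\Id)$ as $t\to0$ and $\|(u,\nabla d)\|_{\X_0}\le\eps_0$.
Then \eqref{eq:initial} holds for some $u_0\in\BMO^{-1}$ and $d_0\colon\cF_0\to\bS^2$, and
\begin{equation*}
[u_0]_0+[d_0]_0\le C\|(u,\nabla d)\|_{\X_0}.
\end{equation*}
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}[(a)]
\item Taking $\Theta=\nabla\Delta^{-1}u_0$, we see that $[u_0]_0=0$ for $u_0\in\rL^3(\cO)^3$ and that $[u_0]_\infty\le C\|u_0\|_{\rL^{3,\infty}}$.
Restrictions of elements of $\BMO^{-1}(\R^3)$, and so of $\dot{\mathrm B}^{3/q-1}_{q,\infty}(\R^3)$ for $q<\infty$, are admissible as well.
We have $[d_0]_0=0$ if $d_0$ is uniformly continuous or in $\rW^{1,3}$.
Theorem~\ref{thm:local} therefore applies to such directors and to $u_0\in\rL^3$ of any size.
\item Theorem~\ref{thm:global} applies in particular if $\|u_0\|_{\rL^3}+\|d_0-d_*\|_\infty$ is small for a constant $d_*$.
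It also covers directors far from all constants, such as $(\cos\theta,\sin\theta,0)$ with $\theta=\eps\log|x-x_0|$.
The solutions in \cite[Theorems~2.1 and~2.3]{BBHR} have bounded $u$ and $\nabla d$, so they coincide with ours by Lemma~\ref{lem:exponents} and uniqueness.
\item The proofs also apply if $\cS_0=\emptyset$.
For constant $d_0$ they then give the theorem of Koch and Tataru in bounded $\rC^3$-domains with the no-slip condition.
\item In Theorem~\ref{thm:global}, $\BMO$ cannot be replaced by $\rL^s$ with $s<\infty$, nor by $\rW^{1,s}$ with $s<2$; see Remark~\ref{rem:degree}.
We make no claim on uniqueness when $\|(u,\nabla d)\|_{\X_0}$ is large.
On the torus, it fails for the Navier-Stokes equations \cite{CP25}.
\end{enumerate}
\end{rem}

\section{Change of variables}\label{sec:change}

From now on $\cF=\cF_0$ and $\cS=\cS_0$.
For $1<q<\infty$, let $H_q$ be the space of solenoidal $v\in\rL^q(\R^3)^3$ which vanish outside $\cO$ and are of the form $\ell+\omega\times y$ on $\cS$.
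We write $\xi=\xi(v)\coloneqq(\ell,\omega)$ and set
\begin{equation*}
V\coloneqq H_2\cap\rH^1(\R^3)^3,\qquad D_q\coloneqq\{v\in H_q\cap\rW^{1,q}(\R^3)^3:v|_\cF\in\rW^{2,q}(\cF)^3\}.
\end{equation*}
Let $\bP$ be the orthogonal projection of $\rL^2(\cO)^3$ onto $H_2$.
The \emph{fluid-structure operator} $A$ is the self-adjoint operator in $H_2$ associated with the form $2\int\D v:\D\phi=\int\nabla v:\nabla\phi$ on $V$.
We use the norm $\|v\|_V=\|\nabla v\|_2=\|A^{1/2}v\|_2$, and $\mre^{-tA}$ extends to $V'$.

Fix $\chi\in\rC_c^\infty(\cO)$ with $\chi=1$ near $\cS$.
Then $E\xi\coloneqq\frac12\operatorname{curl}(\chi(\ell\times y-|y|^2\omega))$ is an element of $\cT$ which equals $\ell+\omega\times y$ near $\cS$.
Subtracting $E\xi(v)$, we see that $\cT$ is dense in $V$, so $\BMO^{-1}\subset V'$.

For $F\in\rL^2(\cO)^{3\times3}$, let $\bP\mdiv F\in V'$ be the functional $\phi\mapsto-\int_\cO F:\nabla\phi$.
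If $F|_\cF\in\rW^{1,q}$, we integrate by parts in $\cF$.
The integrals over $\cS$ and $\del\cS$ only depend on $\xi(\phi)$.
Since $\bP$ is bounded on $\rL^q$ (see Section~\ref{ssec:operators}), $\bP\mdiv F$ belongs to $H_q$, and
\begin{equation}\label{eq:Pdiv}
\|\bP\mdiv F\|_q\le C\big(\|F\|_{\rW^{1,q}(\cF)}+\|F\|_{\rL^q(\cS)}\big).
\end{equation}

We use a variant of the transformation of Inoue and Wakimoto \cite{IW77} which only depends on the position $\zeta\coloneqq(h,Q-\Id)$.
Put
\begin{equation*}
X(t,y)\coloneqq y+\chi(y)\big(h(t)+(Q(t)-\Id)y\big).
\end{equation*}
For $|\zeta|\le\zeta_0$ with $\zeta_0$ small, this is a diffeomorphism of $\cO$ which is the identity near $\del\cO$ and the rigid motion near $\cS$.
With $j=\det\nabla X$, $N=(\nabla X)^{-1}$ and $M=j^{-1}\nabla X$, we define
\begin{equation*}
v\coloneqq M^{-1}(u\circ X),\qquad n\coloneqq d\circ X.
\end{equation*}
By the Piola identity, $v(t)\in D_p$.
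Moreover, $\del_\nu n=0$ on $\del\cF$, and
\begin{equation}\label{eq:position}
h'=Q\ell,\qquad Q'y=Q(\omega\times y),\qquad(\ell,\omega)=\xi(v).
\end{equation}
Thus $\xi\in\rL^1(0,T)$ and $\zeta(0)=0$ determine $\zeta$.
If $\xi_1,\xi_2$ lie in a bounded subset of $\rL^1(0,T)$, then differentiating $Q_1Q_2^\top$ gives
\begin{equation}\label{eq:zeta}
|\zeta_1(t)-\zeta_2(t)|\le C\int_0^t|\xi_1-\xi_2|\rd s.
\end{equation}

The momentum equation and Newton's laws together are equivalent to
\begin{equation*}
\int_\cO(\del_tu+(u\cdot\nabla)u)\cdot\psi+\int_{\cF(t)}(2\D u-\nabla d^\top\nabla d):\nabla\psi=0
\end{equation*}
for all solenoidal $\psi\in\rH^1_0(\cO)^3$ which are rigid on $\cS(t)$.
One direction is an integration by parts.
For the other, the pressure is recovered by de Rham's theorem.
Choosing $\psi\circ X=M\phi$ with $\phi\in V$, we obtain
\begin{multline*}
\int_\cO\big[j\,\del_t(Mv)-j\,\nabla(Mv)N\del_tX+\nabla(Mv)v\big]\cdot M\phi\\
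+\int_\cF j\big[\nabla(Mv)N+(\nabla(Mv)N)^\top-(\nabla n\,N)^\top\nabla n\,N\big]:\nabla(M\phi)N=0.
\end{multline*}
The director equation becomes
\begin{equation*}
\del_tn-\nabla n\,N\del_tX+j^{-1}\nabla n\,v=j^{-1}\mdiv(j\,\nabla n\,NN^\top)+|\nabla n\,N|^2n.
\end{equation*}

Let $a$ and $b$ denote generic smooth tensor-valued functions of $(y,\zeta)$, where $a(y,0)=0$, and let $*$ denote sums of contractions.
The quantities $j-1$, $N-\Id$, $M-\Id$ and their spatial derivatives are of type $a$.
By \eqref{eq:position}, $\del_tX$ and $\del_tM$ are of type $b*\xi$.
We write $b*\xi*\nabla v=\mdiv(b*\xi*v)+b*\xi*v$ and arrive at
\begin{equation}\label{eq:transformed}
\del_tv+Av=\bP\mdiv F+f,\qquad\del_tn-\Delta n=G+g,\qquad\del_\nu n=0,
\end{equation}
where, with $W$ standing for terms of the form $a*v+a*\nabla v+a*\nabla n*\nabla n$,
\begin{equation}\label{eq:rhs}
\begin{aligned}
F&=-v\otimes v-\one_\cF\nabla n^\top\nabla n+b*\xi*v,\qquad G=-\nabla n\,v+|\nabla n|^2n,\\
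f&=\bP\big[b*\xi*v+a*\del_tv+a*v*v+a*v*\nabla v+\one_\cF W\big]+\bP\mdiv(\one_\cF W),\\
g&=b*\xi*\nabla n+a*\nabla n+a*\nabla^2n+a*v*\nabla n+a*\nabla n*\nabla n*n.
\end{aligned}
\end{equation}
As long as $|\zeta|\le\zeta_0$, the system \eqref{eq:system} is equivalent to \eqref{eq:position}, \eqref{eq:transformed} and $|n|=1$.
If $|\zeta(t)|\le C\sqrt t$, then $|X(t,y)-y|\le C\sqrt t$, so the $\X_T$-norms of $(u,\nabla d)$ and of $(v,\nabla n)$ are comparable.

\section{Linear theory}\label{sec:lin}

\subsection{The fluid-structure operator and the Neumann Laplacian}\label{ssec:operators}

We use the following known results, in which $1<p,q<\infty$.

\begin{enumerate}[(L1)]
\item The projection $\bP$ is bounded on $\rL^q$.
The operator $A$ has consistent realizations in $H_q$ with domain $D_q$.
They have maximal $\rL^p$-regularity and generate exponentially stable analytic semigroups \cite[Theorem~1.1 and Section~4]{MT18}.
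The proof reduces to the Stokes and Neumann problems in $\cF$, for which $\rC^3$-boundaries suffice; compare \cite[Section~5]{BBHR}.
In particular, there is $\vartheta\in(\pi/2,\pi)$ such that for $|\arg\lambda|\le\vartheta$ the function $\phi=(\lambda+A)^{-1}\bP f$ solves $\lambda\phi-\Delta\phi+\nabla\pi=f$ in $\cF$, with
\begin{equation*}
|\lambda|\|\phi\|_{\rL^q(\cO)}+\|\phi\|_{\rW^{2,q}(\cF)}+\|\nabla\pi\|_{\rL^q(\cF)}\le C\|f\|_q.
\end{equation*}
\item Let $|\arg\lambda|\le\vartheta$, $|\lambda|\ge1$, $f\in\rL^q(\cF)^3$, and let $g\in\rW^{1,q}(\cF)$ have mean value zero.
Then $\lambda w-\Delta w+\nabla\pi=f$, $\mdiv w=g$, $w|_{\del\cF}=0$ has a unique solution $(w,\nabla\pi)\in\rW^{2,q}\times\rL^q$, and
\begin{equation*}
N_q(w,\pi)\coloneqq|\lambda|\|w\|_q+\|w\|_{\rW^{2,q}}+\|\nabla\pi\|_q\le C\big(\|f\|_q+\|\nabla g\|_q+|\lambda|\|g\|_{-1,q}\big).
\end{equation*}
Here $\|g\|_{-1,q}=\sup\{|\int g\varphi|:\varphi\in\rW^{1,q'}(\cF),\ \|\nabla\varphi\|_{q'}\le1\}$; see \cite[Theorem~1.2]{FS94}.
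\item The Neumann Laplacian on $\cF$ has maximal $\rL^p$-regularity in $\rL^q$ on bounded intervals \cite[Theorem~8.2]{DHP03}.
Its heat kernel satisfies
\begin{equation*}
|\mathsf p_t(x,y)|+\sqrt t\,|\nabla_x\mathsf p_t(x,y)|\le Ct^{-3/2}\mre^{-c|x-y|^2/t},\qquad0<t\le1,
\end{equation*}
see \cite{EI70} or \cite[Theorem~2.2]{Mora83}.
\item For $Z\in D_q$ and a ball $B$ of radius $r\le2$,
\begin{equation*}
\|\nabla^2Z\|_{\rL^q(B\cap\cF)}+r^{-1}\|\nabla Z\|_{\rL^q(B\cap\cF)}\le C\big(\|AZ\|_{\rL^q(2B)}+r^{3/q-2}\|Z\|_\infty\big).
\end{equation*}
This is the local estimate for the stationary Stokes system, applied to $Z-E\xi(Z)$.
See \cite[Theorems~IV.4.1 and~IV.5.1]{Gal11}, and \cite{Kang04} for the form without the pressure.
\end{enumerate}

From (L1) and the Gagliardo-Nirenberg inequality we get, for $0<t\le1$ and $q>3$,
\begin{equation}\label{eq:smoothing}
\|\mre^{-tA}\bP f\|_\infty+\sqrt t\,\|\nabla\mre^{-tA}\bP f\|_\infty\le Ct^{-3/(2q)}\|f\|_q.
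\end{equation}
Since $V\subset\rL^6$, this also holds for $q=2$.
By (L3), it holds for $\mre^{t\Delta}$ as well.
Duality and the semigroup property then give
\begin{equation}\label{eq:L1}
t^{-3/4}\|\mre^{-tA}\bP\mdiv F\|_2+\|\mre^{-tA}\bP\mdiv F\|_\infty+\sqrt t\,\|\nabla\mre^{-tA}\bP\mdiv F\|_\infty\le Ct^{-2}\|F\|_1.
\end{equation}

The next lemma is the reason why the motion of the body is subcritical.
Its proof uses the classical Kirchhoff potentials.

\begin{lem}\label{lem:xi}
For $v\in H_2$ we have $|\xi(v)|\le C\|v\|_{V'}^{1/2}\|v\|_2^{1/2}$.
\end{lem}

\begin{proof}
Let $\mathsf r$ be a rigid field and $\psi=\bP(\one_\cS\mathsf r)$, so that $\int_\cS v\cdot\mathsf r=\int_\cO v\cdot\psi$.
As $\psi$ is orthogonal to the solenoidal fields with compact support in $\cF$, it is the gradient of a harmonic function in $\cF$.
The Neumann data of this function are $\psi|_\cS\cdot\nu$ on $\del\cS$ and $0$ on $\del\cO$.
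Hence $\psi|_\cF\in\rH^1(\cF)^3$.
For $w=A^{-1}v$,
\begin{equation*}
\int_\cO v\cdot\psi=-\int_\cF\mdiv(2\D w)\cdot\psi+\int_{\del\cS}2(\D w)\nu\cdot\psi|_\cS\rd\Gamma.
\end{equation*}
Indeed, this holds for all test functions in $V$, and so by density for all in $H_2$.
After an integration by parts, the right-hand side is bounded by
\begin{equation*}
C\big(\|\nabla w\|_{\rL^2(\cF)}+\|\nabla w\|_{\rL^2(\del\cF)}\big)\le C\|w\|_{\rH^1}^{1/2}\|w\|_{\rH^2(\cF)}^{1/2}\le C\|v\|_{V'}^{1/2}\|v\|_2^{1/2}.
\end{equation*}
It remains to let $\mathsf r$ run through a basis of the rigid fields.
\end{proof}

\subsection{Off-diagonal decay}

For $G\in\rL^1(\R^3)$, set $|G|_r\coloneqq\sup_zr^{-3}\int_{B(z,r)}|G|$.
In the next lemma, any $q$ close to $1$ would do, and we fix $q=42/41$.

\begin{lem}\label{lem:resolvent}
Let $|\arg\lambda|\le\vartheta$, $r\coloneqq|\lambda|^{-1/2}\le1$, $R\ge8r$, $x\in\cO$ and $\cA=\{R\le|y-x|<2R\}$.
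If $f$ is supported in $B(x,R/8)$, then $\phi=(\lambda+A)^{-1}\bP f$ satisfies
\begin{equation*}
\int_\cA|\nabla\phi||G|\le Cr^{15/14}(r/R)^{13/21}\|f\|_q|G|_r\qquad\text{for all }G.
\end{equation*}
\end{lem}

\begin{proof}
We may assume $R\le\operatorname{diam}\cO$ and $\|f\|_q=1$.
Define $s$ by $1/s=1/q-2/3=13/42$, so $s>3$.
The bound to be proved is $Cr^{1+1/s'}R^{-2/s}|G|_r$.
By (L1), $|\xi(\phi)|\le Cr^2$.
The integral over $\cA\cap\cS$ is therefore at most $Cr^2R^3|G|_r$, which is sufficient.

\emph{Step 1: integrability away from the source.}
The function $w_0=\phi-E\xi(\phi)$ vanishes on $\del\cF$, and $N_q(w_0,\pi)\le C$.
In $\cF\setminus B(x,R/8)$ it solves the Stokes resolvent system with the right-hand side $f_0=-(\lambda-\Delta)E\xi(\phi)$, and $\|f_0\|_\infty\le C$.

Let $1<\alpha<3$, $1/\beta=1/\alpha-1/3$ and $\rho\ge r$.
Suppose that $w$ vanishes on $\del\cF$, that $N_\alpha(w,\varpi)<\infty$, and that $(w,\varpi)$ solves this system in $\cF\setminus B(x,\rho)$.
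Normalize $\varpi$ to have mean value zero.
Let $\theta$ be a cut-off function which is $0$ on $B(x,\rho)$ and $1$ outside $B(x,2\rho)$, with $|\nabla^k\theta|\le C\rho^{-k}$.
Then $(\theta w,\theta\varpi)$ solves the problem in (L2) with the data
\begin{equation*}
\tilde f=\theta f_0-2\nabla w\,\nabla\theta-w\Delta\theta+\varpi\nabla\theta,\qquad\tilde g=w\cdot\nabla\theta=\mdiv(\theta w).
\end{equation*}
Sobolev's inequality and interpolation give
\begin{equation*}
\|\nabla w\|_\beta+\|\varpi\|_\beta\le CN_\alpha(w,\varpi),\qquad\|w\|_\beta\le C\|w\|_\alpha^{1/2}\|w\|_{\rW^{2,\alpha}}^{1/2}\le CrN_\alpha(w,\varpi).
\end{equation*}
The dual Sobolev inequality gives $\|\tilde g\|_{-1,\beta}\le C\|\tilde g\|_\alpha\le C\rho^{-1}\|w\|_\alpha$.
By (L2) for the exponent $\beta$ and uniqueness for the exponent $\alpha$,
\begin{equation*}
N_\beta(\theta w,\theta\varpi)\le C\big(1+\rho^{-1}N_\alpha(w,\varpi)\big).
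\end{equation*}
We apply this twice, first with $\alpha=q$ and $\rho=R/8$, then with the resulting exponent and $\rho=R/4$.
This yields
\begin{equation}\label{eq:Phi}
\|\Phi\|_s\le CR^{-2},\qquad\Phi\coloneqq\big(|\lambda\phi|+|\nabla^2\phi|+|\nabla\pi|\big)\one_{\cF\setminus B(x,R/2)}.
\end{equation}

\emph{Step 2: a pointwise bound.}
Let $\varrho(z)\coloneqq\max\{r,\frac18\min\{R,\dist(z,\del\cF)\}\}$ for $z\in\R^3$.
We claim that
\begin{equation}\label{eq:pointwise}
|\nabla\phi(z)|\le C\frac{r^2}{\varrho(z)}\Big(\varrho(z)^{-3}\int_{B(z,\varrho(z))}\Phi^s\Big)^{1/s},\qquad z\in\cA\cap\cF.
\end{equation}
The ball in \eqref{eq:pointwise} does not meet $B(x,R/2)$.
If $\varrho(z)=r$, the claim is the embedding $\rW^{2,s}\subset\rC^1$ on an interior cone of height comparable to $r$.
Otherwise the ball lies in $\cF$.
There $\nabla\pi$ is harmonic and $(\lambda-\Delta)\Delta\phi=0$.
Solutions of $(\mu-\Delta)w=0$ satisfy Caccioppoli's inequality uniformly for $\mu=0$ and $|\arg\mu|\le\vartheta$.
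Applying it also to the derivatives of $w$, we get
\begin{equation*}
|\nabla w(z)|\le C\varrho^{-1}\Big(\varrho^{-3}\int_{B(z,\varrho)}|w|^2\Big)^{1/2}.
\end{equation*}
Now \eqref{eq:pointwise} follows from $\lambda\nabla\phi=\nabla\Delta\phi-\nabla^2\pi$.

\emph{Step 3: integration.}
Put $\Psi(z)\coloneqq(\varrho(z)^{-3}\int_{B(z,3\varrho(z))}\Phi^s)^{1/s}$.
The function $\varrho$ is $\frac18$-Lipschitz, so it is comparable to $\varrho(z)$ on $B(z,3\varrho(z))$.
Hence $\|\Psi\|_s\le C\|\Phi\|_s$ by Fubini's theorem.
Moreover, \eqref{eq:pointwise} gives $|\nabla\phi|\le Cr^2\Psi(z)/\varrho(z)$ on $B(z,r)\cap\cA\cap\cF$, for every $z\in\R^3$.
Averaging over these balls, we find
\begin{equation*}
\int_{\cA\cap\cF}|\nabla\phi||G|\le Cr^2|G|_r\int_{B(x,3R)}\frac\Psi\varrho\le Cr^2R^{-2}|G|_r\,\|\varrho^{-1}\|_{\rL^{s'}(B(x,3R))}.
\end{equation*}
For $\sigma\le R$, the $\sigma$-neighborhood of $\del\cF$ meets $B(x,3R)$ in a set of measure at most $CR^2\sigma$.
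Thus $\int_{B(x,3R)}\varrho^{-s'}\le CR^2r^{1-s'}$, and the assertion follows.
\end{proof}

In the remainder of this section we treat velocity and director simultaneously.
We let
\begin{equation*}
\cK(t)=\mre^{-tA}\bP\mdiv,\ \ \cU=\cO,\qquad\text{or}\qquad\cK(t)=\nabla\mre^{t\Delta},\ \ \cU=\cF.
\end{equation*}
In both cases $\cK(t)$ annihilates constants, and the spectral theorem gives
\begin{equation}\label{eq:square}
\int_0^\infty\|\cK(t)F\|_2^2\rd t\le\tfrac12\|F\|_2^2.
\end{equation}

\begin{prop}\label{prop:kernel}
Let $0<t\le1$ and $x\in\cU$.
Put $\cA_0=B(x,8\sqrt t)$ and $\cA_i=\{2^{i+2}\sqrt t\le|y-x|<2^{i+3}\sqrt t\}$ for $i\ge1$.
There is a function $k=k_{t,x}\ge0$ on $\cU$ such that, for all $F\in\rL^2(\cU)$, $G\in\rL^1(\cU)$ and $\tau\in[t/2,t]$,
\begin{equation*}
|(\cK(\tau)F)(x)|\le\int_\cU k|F|,\qquad\int_\cU k|G|\le Ct^{-1/2}\sum_{i\ge0}2^{-i/3}|\one_{\cA_i}G|_{\sqrt t}.
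\end{equation*}
\end{prop}

\begin{proof}
For $\nabla\mre^{t\Delta}$ this follows from (L3), so let $\cK(t)=\mre^{-tA}\bP\mdiv$.
By linearity we may define $k$ on each $\cA_i$ separately.
On $\cA_0$ we take $k=Ct^{-2}$ and use \eqref{eq:L1}.

Let $i\ge1$, $L=2^{i+2}$ and $\sigma=\sqrt t\,L^{-4}$.
For $l=1,2,3$, let $f_l=e_l\one_{B(x,\sigma)}/|B(x,\sigma)|$, so that $\|f_l\|_q\le C\sigma^{-1/14}$.
Let $\Gamma_t$ be the boundary of $\{|\arg\lambda|\le\vartheta,\ |\lambda|\ge1/t\}$.
On $\Gamma_t$ we have $|\mre^{\lambda\tau}|\le C\mre^{-c|\lambda|t}$ for all $\tau\in[t/2,t]$.
The Dunford integral therefore gives
\begin{equation*}
|\nabla\mre^{-\tau A}\bP f_l|\le k_l\coloneqq C\int_{\Gamma_t}\mre^{-c|\lambda|t}\,|\nabla(\lambda+A)^{-1}\bP f_l|\,|\mathrm d\lambda|.
\end{equation*}
We apply Lemma~\ref{lem:resolvent} with $R=L\sqrt t$ and use $|G|_r\le(\sqrt t/r)^3|G|_{\sqrt t}$ for $r\le\sqrt t$.
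For $G$ supported in $\cA_i$, this yields
\begin{equation*}
\int k_l|G|\le Ct^{-1}(\sqrt t)^{15/14}L^{-13/21}\sigma^{-1/14}|G|_{\sqrt t}=Ct^{-1/2}L^{-1/3}|G|_{\sqrt t}.
\end{equation*}
The mean of the $l$-th component of $\cK(\tau)F$ over $B(x,\sigma)$ equals $-\int F:\nabla\mre^{-\tau A}\bP f_l$.
By \eqref{eq:L1}, it differs from the value at $x$ by at most $C\sigma t^{-5/2}\|F\|_1$.
Hence we may take $k=k_1+k_2+k_3+C\sigma t^{-5/2}$ on $\cA_i$.
The last summand contributes at most $C\sigma t^{-5/2}R^3|G|_{\sqrt t}=Ct^{-1/2}L^{-1}|G|_{\sqrt t}$.
\end{proof}

In particular, $\|\mre^{-tA}\bP\mdiv F\|_\infty\le Ct^{-1/2}\|F\|_\infty$ for all bounded $F$ and $t\le1$.

\subsection{Carleson estimates}

From here on $0<T\le1$, and constants do not depend on $T$ unless stated otherwise.
Note that $\|F\|_{\rL^1((0,T)\times\cO)}\le C\|F\|_{\Y_T}$.

\begin{lem}\label{lem:trace}
Let $U$ be a bounded Lipschitz domain, $F\in\Y_T$ and $\phi\in\rH^1(0,T;\rL^2(U))\cap\rL^2(0,T;\rH^2(U))$.
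Then
\begin{equation*}
\int_0^T\!\!\int_U|F||\nabla\phi|^2\le C\|F\|_{\Y_T}\Big(\|\phi(0)\|_{\rH^1}^2+\int_0^T\|\del_t\phi\|_2^2+\|\phi\|_{\rH^2}^2\rd t\Big).
\end{equation*}
\end{lem}

\begin{proof}
Using an extension operator, we may replace $U$ by $\R^3$.
Write $\phi=\phi_1+\phi_2$, where $\phi_1$ is the caloric extension of $\phi(0)$.
Since $|F|\rd y\rd t$ is a parabolic Carleson measure, Carleson's embedding theorem \cite[Chapter~II, \S2]{Stein93} gives
\begin{equation*}
\iint|F||\nabla\phi_1|^2\le C\|F\|_{\Y_T}\|\nabla\phi(0)\|_2^2.
\end{equation*}
As $\phi_2(0)=0$, Hardy's inequality yields
\begin{equation*}
\int_0^T\|\nabla\phi_2\|_2^2\frac{\mathrm dt}t\le\int_0^T\frac{\|\phi_2\|_2}t\|\Delta\phi_2\|_2\rd t\le2\|\del_t\phi_2\|_{\rL^2\rL^2}\|\Delta\phi_2\|_{\rL^2\rL^2}.
\end{equation*}
We conclude with $|F|\le t^{-1}\|F\|_{\Y_T}$ and $\|\del_t\phi_1\|_{\rL^2\rL^2}=\|\Delta\phi_1\|_{\rL^2\rL^2}\le\|\nabla\phi(0)\|_2$.
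\end{proof}

\begin{prop}\label{prop:duhamel}
For $F,G\in\Y_T$, let
\begin{equation*}
v(t)=\int_0^t\mre^{-(t-s)A}\bP\mdiv F(s)\rd s,\qquad w(t)=\int_0^t\mre^{(t-s)\Delta}G(s)\rd s.
\end{equation*}
Then $(v(t),w(t))\to0$ in $V'\times\rL^1$ as $t\to0$, and
\begin{equation*}
\|v\|_{\X_T}+\sup_{t<T}t^{1/4}|\xi(v(t))|\le C\|F\|_{\Y_T},\qquad\|w\|_\infty+\|\nabla w\|_{\X_T}\le C\|G\|_{\Y_T}.
\end{equation*}
\end{prop}

\begin{proof}
\emph{Step 1: pointwise bounds.}
Suppose that $F$ vanishes on $(0,t)\times B(x,\rho)$ for some $\rho\ge0$.
We claim that
\begin{equation}\label{eq:far}
\int_0^t|(\cK(t-s)F(s))(x)|\rd s\le Ct^{-1/2}(1+\rho/\sqrt t)^{-1/3}\|F\|_{\Y_T}.
\end{equation}
For $s<t/2$ we use the single majorant $k_{t,x}$ and $|\int_0^{t/2}|F|\rd s|_{\sqrt t}\le\|F\|_{\Y_T}$.
Only the indices $i$ with $2^{i+3}\sqrt t>\rho$ contribute.
For $s>t/2$, Proposition~\ref{prop:kernel} bounds the integrand by $C(t-s)^{-1/2}(1+\rho/\sqrt t)^{-1/3}t^{-1}\|F\|_{\Y_T}$.
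This proves \eqref{eq:far}, and the case $\rho=0$ gives the required bounds for $\sqrt t\|v\|_\infty$ and $\sqrt t\|\nabla w\|_\infty$.
The same splitting and (L3) give $\|w\|_\infty\le C\|G\|_{\Y_T}$.
Clearly $\|w(t)\|_1\le\|G\|_{\rL^1((0,t)\times\cF)}\to0$.

\emph{Step 2: $\rL^2$-bounds.}
We show that for $t\le T$, with $\rL^1$-norms taken over $(0,t)\times\cO$,
\begin{equation}\label{eq:L2}
\|v(t)\|_{V'}^2+\int_0^t\|v\|_2^2\le C\|F\|_{\Y_T}\|F\|_{\rL^1},\qquad\int_0^t\|\nabla w\|_2^2\le C\|G\|_{\Y_T}\|G\|_{\rL^1}.
\end{equation}
By \eqref{eq:L1}, (L3) and Fatou's lemma, we may assume that $F$ and $G$ vanish near time zero, and so are bounded.
The second estimate follows by testing the equation with $w$ and using Step~1.
For the first one, take $\phi_0\in V$ and $f\in\rL^2(0,t;H_2)$, and solve $-\del_s\phi+A\phi=f$, $\phi(t)=\phi_0$.
Then
\begin{equation*}
\langle v(t),\phi_0\rangle+\int_0^t\langle v,f\rangle=-\int_0^t\!\!\int_\cO F:\nabla\phi,\qquad\|\phi(0)\|_V^2+\int_0^t\|\del_s\phi\|_2^2+\|A\phi\|_2^2\le C\big(\|\phi_0\|_V^2+\|f\|_{\rL^2\rL^2}^2\big).
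\end{equation*}
Now use the Cauchy-Schwarz inequality with the weight $|F|$, and apply Lemma~\ref{lem:trace} on $\cF$ and on the interior of $\cS$.
This proves \eqref{eq:L2}.
It follows that $v(t)\to0$ in $V'$, and Lemma~\ref{lem:xi} gives the bound for $\xi(v)$.

\emph{Step 3: the Carleson condition.}
Given $B=B(x_0,r)$ with $r^2\le T$, split $F$ on $(0,r^2)$ into $\one_{2B}F$ and the rest.
By \eqref{eq:L2}, the first part contributes at most $Cr^3\|F\|_{\Y_T}^2$ to $\int_0^{r^2}\int_B|v|^2$.
By \eqref{eq:far} with $\rho=r$, so does the second part, because $\int_0^{r^2}t^{-1}(\sqrt t/r)^{2/3}\rd t=3$.
The argument for $\nabla w$ is the same.
\end{proof}

\subsection{The initial data}

\begin{prop}\label{prop:data}
For $\Theta\in\BMO(\cU)$ we have $\|\cK(\cdot)\Theta\|_{\X_1}\le C[\Theta]_\infty$ and $\|\cK(\cdot)\Theta\|_{\X_0}\le C[\Theta]_0$.
\end{prop}

\begin{proof}
Let $\kappa(r)\coloneqq\sum_{i\ge0}2^{-i/4}[\Theta]_{2^ir}$.
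By dominated convergence it suffices to show that $\|\cK(\cdot)\Theta\|_{\X_T}\le C\kappa(\sqrt T)$.
Let $B=B(x_0,r)$ with $x_0\in\cU$, let $x\in B\cap\cU$ and $t\le r^2\le T$, and let $c$ be the mean of $\Theta$ over $2B\cap\cU$.
If $2^{i+3}\sqrt t\ge r$, then comparing the means over $C(i+1)$ balls of doubling radii gives
\begin{equation*}
|\one_{\cA_i}(\Theta-c)|_{\sqrt t}\le C(i+1)[\Theta]_{C2^i\sqrt t}.
\end{equation*}
Recall that $\cK(t)c=0$.
For $r=\sqrt t$ and $x=x_0$, Proposition~\ref{prop:kernel} thus yields $\sqrt t\,|(\cK(t)\Theta)(x)|\le C\kappa(\sqrt t)$.

For general $r$, put $\Theta_1=\one_{2B}(\Theta-c)$ and $\Theta_2=\Theta-c-\Theta_1$.
By \eqref{eq:square}, $\int_0^\infty\|\cK(t)\Theta_1\|_2^2\rd t\le Cr^3\kappa(r)^2$.
Since $\Theta_2$ vanishes on $B(x,r)$,
\begin{equation*}
\sqrt t\,|(\cK(t)\Theta_2)(x)|\le C\sum_{2^{i+3}\sqrt t\ge r}2^{-i/4}[\Theta]_{C2^i\sqrt t}\le C(\sqrt t/r)^{1/4}\kappa(r).
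\end{equation*}
We square, divide by $t$ and integrate over $(0,r^2)\times B$ to finish the proof.
\end{proof}

The converse holds as well.

\begin{prop}\label{prop:dataconverse}
Let $u_0\in V'$ with $\mre^{-tA}u_0\in\X_T$, and let $d_0\in\rL^\infty(\cF)^3$.
Then $u_0\in\BMO^{-1}$, and
\begin{equation*}
[u_0]_0\le C\|\mre^{-tA}u_0\|_{\X_T},\qquad[d_0]_0\le C\|\nabla\mre^{t\Delta}d_0\|_{\X_T}.
\end{equation*}
\end{prop}

\begin{proof}
Throughout, $B=B(x,r)$ with $x\in\cF$ and $r^2\le T$, and $\theta$ is a cut-off function supported in $2B$ and equal to $1$ on $B$.

Let $w=\mre^{t\Delta}d_0$, $\eps=\|\nabla w\|_{\X_T}$, $c=w(r^2,x)$ and $\mu=\sup_{t\le r^2}\|\theta(w(t)-c)\|_2$.
We have $|w(r^2)-c|\le C\eps$ on $2B\cap\cF$.
Testing the heat equation with $\theta^2(w-c)$ and integrating backwards from $r^2$, we get
\begin{equation*}
\mu^2\le C\eps^2r^3+Cr^{-1}\mu\int_0^{r^2}\|\nabla w\|_{\rL^2(2B)}\rd t\le C\eps^2r^3+C\mu\eps r^{3/2}.
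\end{equation*}
Thus $\mu\le C\eps r^{3/2}$, which is the claim for $d_0$.

Now let $w=\mre^{-tA}u_0$ and $\eps=\|w\|_{\X_T}$.
Choose $\beta\in\rC_c^\infty(\frac12,1)$ with $\int\beta(\sigma)\sigma^{-1}\rd\sigma=1$, and set $\tilde w(t)=\int\beta(\sigma)w(\sigma t)\rd\sigma$.
Then $tA\tilde w(t)=\int\beta'(\sigma)w(\sigma t)\rd\sigma$, so
\begin{equation*}
\|\tilde w\|_{\X_T}+\|tA\tilde w\|_{\X_T}\le C\eps.
\end{equation*}
The improper integral $U=\int_0^T\tilde w\rd t$ converges in $V$, and $u_0=AU+u_1$ with the bounded function $u_1=\int\beta(\sigma)\sigma^{-1}w(\sigma T)\rd\sigma$.
We claim that $[\nabla U|_\cF]_{\sqrt T}\le C\eps$.

For $t\ge r^2$, Morrey's inequality and (L4) with $q=6$ on balls of radius $\sqrt t$ show that the oscillation of $\nabla\tilde w(t)$ on $B\cap\cF$ is at most $C\eps r^{1/2}t^{-5/4}$.
Hence the oscillation of $\int_{r^2}^T\nabla\tilde w\rd t$ is at most $C\eps$.
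For $t\le r^2$, put $Z(t)=\theta\int_t^{r^2}\tilde w\rd s$.
Hardy's inequality and (L4) with $q=2$ give
\begin{equation*}
\|Z\|_{\rL^2(0,r^2;\rH^2(\cF))}\le2\|t\theta\tilde w\|_{\rL^2(0,r^2;\rH^2(\cF))}\le C\eps r^{3/2},\qquad\|\del_tZ\|_{\rL^2(0,r^2;\rL^2(\cF))}\le C\eps r^{3/2}.
\end{equation*}
We extend $Z$ by zero to $t>r^2$.
The trace theorem on $\R_+$ yields $\|Z(0)\|_{\rH^1(\cF)}\le C\eps r^{3/2}$, and the claim follows.

Extend the symmetric tensor $-2\D U|_\cF$ into $\cS$ by reflection across $\del\cS$, multiplied by a smooth cut-off function.
The result $\Theta_0$ is symmetric and lies in $\BMO(\cO)$.
It satisfies $[\Theta_0]_0\le C\eps$, because the cut-off only adds $O(r\log\frac1r)$ to the mean oscillation on balls of radius $r$.
Since $\nabla\psi$ is skew-symmetric on $\cS$ for $\psi\in\cT$, we have $AU=\bP\mdiv\Theta_0$.
Finally, $u_1=\mdiv\Theta_1$ with the continuous tensor $\Theta_1=\nabla\Delta^{-1}u_1$, and we take $\Theta=\Theta_0+\Theta_1$.
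\end{proof}

\section{Proof of the local strong well-posedness}\label{sec:local}

\subsection{The fixed point argument}

Fix $p\ge16$; for Theorems~\ref{thm:local} and~\ref{thm:converse} we take $p=16$.
We write $\|\cdot\|_{p,p}$ for the $\rL^p$-norm in time and space.
Let $\E_\loc$ consist of all $z=(v,n)$ with $\del_\nu n=0$ on $\del\cF$ and
\begin{equation*}
z\in\rW^{1,p}\big(a,T;H_p\times\rL^p(\cF)^3\big)\cap\rL^p\big(a,T;D_p\times\rW^{2,p}(\cF)^3\big)\qquad\text{for all }a>0.
\end{equation*}
For $a\ge0$ and $t_a\coloneqq(t-a)_+$, set
\begin{equation*}
P_a(z)\coloneqq\|t_a^{3/2}\del_tv\|_{p,p}+\|t_a^{3/2}v\|_{\rL^p(0,T;D_p)}+\|t_a\del_tn\|_{p,p}+\|t_a\nabla^2n\|_{p,p}.
\end{equation*}
For every constant vector $c$,
\begin{equation}\label{eq:weights}
P_a(z)\le C\big(\|t_a^{3/2}(\del_t+A)v\|_{p,p}+\|t_a(\del_t-\Delta)n\|_{p,p}+\|t^{1/2}v\|_{p,p}+\|n-c\|_{p,p}\big).
\end{equation}
For $a>0$ this is maximal regularity, applied to $t_a^{3/2}v$ and $t_a(n-c)$.
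The case $a=0$ follows by monotone convergence.

We work in the Banach space $\Z_T$ of all $z\in\E_\loc$ for which $\|z\|_T\coloneqq[z]_T+\|n\|_\infty$ is finite, where
\begin{equation*}
[z]_T\coloneqq\|v\|_{\X_T}+\|\nabla n\|_{\X_T}+\sup_{t<T}t^{1/3}|\xi(v(t))|+P_0(z).
\end{equation*}
For $z\in\Z_T$ with $[z]_T$ small, we determine $\zeta$ from \eqref{eq:position}, so that $|\zeta(t)|\le Ct^{2/3}[z]_T$.
With the terms from \eqref{eq:rhs}, we define
\begin{equation*}
\cN(z)(t)\coloneqq\Big(\int_0^t\mre^{-(t-s)A}(\bP\mdiv F+f)\rd s,\ \int_0^t\mre^{(t-s)\Delta}(G+g)\rd s\Big).
\end{equation*}
We shall solve $z=z^L+\cN(z)$, where $z^L\coloneqq(\mre^{-tA}u_0,\mre^{t\Delta}d_0)$.

\begin{lem}\label{lem:linear}
For $u_0\in\BMO^{-1}$ and $d_0\in\rL^\infty(\cF)^3$ we have
\begin{equation*}
[z^L]_1\le C([u_0]_\infty+[d_0]_\infty),\qquad\lim_{T\to0}[z^L]_T\le C([u_0]_0+[d_0]_0).
\end{equation*}
\end{lem}

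\begin{proof}
The $\X_T$-norms are estimated in Proposition~\ref{prop:data}.
Lemma~\ref{lem:xi} and $\|\mre^{-tA}u_0\|_2\le t^{-1/2}\|u_0\|_{V'}$ give $t^{1/3}|\xi|\le Ct^{1/12}[u_0]_\infty$.
For $P_0$ we use \eqref{eq:weights}, with $c$ the mean of $d_0$, and the John-Nirenberg inequality $\|d_0-c\|_p\le C[d_0]_\infty$.
Being finite and given by integrals, $P_0(z^L)$ tends to zero as $T\to0$.
\end{proof}

\subsection{Estimates of the nonlinear terms}

We abbreviate
\begin{equation*}
m_0=\|v\|_\infty+\|\nabla n\|_\infty,\quad m_1=\|v\|_{\rW^{1,p}(\cO)}+\|\nabla n\|_{\rW^{1,p}(\cF)},\quad m_2=\|\del_tv\|_p+\|v\|_{D_p}.
\end{equation*}
These are functions of time, and $|\xi|\le Cm_0$.
If $|\zeta|\le\zeta_0$ and $|n|\le2$, then \eqref{eq:rhs}, \eqref{eq:Pdiv} and $|a|+|\nabla_ya|\le C|\zeta|$ give
\begin{equation}\label{eq:structure}
\begin{aligned}
|F|+|G|&\le C(|v|+|\nabla n|+|\xi|)^2,&\|f\|_p&\le C|\xi|m_0+C|\zeta|(m_2+m_0m_1),\\
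\|\bP\mdiv F\|_p&\le Cm_0m_1,&\|g\|_p&\le C|\xi|m_0+C|\zeta|(m_1+m_0^2).
\end{aligned}
\end{equation}
Interpolating $\rW^{1,p}$ between $\rL^p$ and $D_p$, we also have
\begin{equation}\label{eq:m1}
\|t_am_1\|_{\rL^p(0,T)}\le C\big(\sup_{t<T}\sqrt t\,m_0+P_a(z)\big).
\end{equation}

\begin{lem}\label{lem:nonlinear}
There is $\eps_1>0$ such that for $z,z_1,z_2\in\Z_T$ with $[\,\cdot\,]_T\le\eps_1$ and directors bounded by $2$,
\begin{equation*}
\|\cN(z)\|_T\le C[z]_T^2,\qquad\|\cN(z_1)-\cN(z_2)\|_T\le C([z_1]_T+[z_2]_T)\|z_1-z_2\|_T.
\end{equation*}
Moreover, $\cN(z)(t)\to0$ in $V'\times\rL^1$ as $t\to0$.
\end{lem}

\begin{proof}
We use $|\xi|\le t^{-1/3}[z]_T$, $|\zeta|\le Ct^{2/3}[z]_T$, $m_0\le Ct^{-1/2}[z]_T$ and \eqref{eq:m1} in \eqref{eq:structure}.
Since $\frac56=\frac13+\frac12=\frac32-\frac23$, this gives
\begin{equation}\label{eq:forcing}
\|F\|_{\Y_T}+\|G\|_{\Y_T}+\|t^{3/2}\bP\mdiv F\|_{p,p}+\|t^{5/6}f\|_{p,p}+\|t^{5/6}g\|_{p,p}\le C[z]_T^2.
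\end{equation}
The contributions of $F$ and $G$ to all parts of the norm except $P_0$ are bounded by Proposition~\ref{prop:duhamel}.
Let $v_f$ and $n_g$ be the contributions of $f$ and $g$.
By \eqref{eq:smoothing} and H\"older's inequality in time,
\begin{equation*}
\|v_f(t)\|_\infty+\|n_g(t)\|_\infty+\sqrt t\,\|\nabla n_g(t)\|_\infty\le Ct^{\frac16-\frac5{2p}}\big(\|s^{5/6}f\|_{p,p}+\|s^{5/6}g\|_{p,p}\big).
\end{equation*}
The exponent is positive because $p\ge16$.
This gives the same bounds for $v_f$ and $n_g$, as well as the convergence as $t\to0$.
Maximal regularity on $(a,T)$ shows that $\cN(z)\in\E_\loc$.
Now $P_0(\cN(z))\le C[z]_T^2$ follows from \eqref{eq:weights} with $c=0$ and \eqref{eq:forcing}.

Each term in \eqref{eq:rhs} is a product of a smooth function of $(y,\zeta,n)$ and at least two factors controlled by $[z]_T$, where $a$ counts as one such factor.
For the difference we vary one factor at a time.
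By \eqref{eq:zeta}, the differences of $a$, $b$ and their spatial derivatives are at most $Ct^{2/3}[z_1-z_2]_T$.
Hence \eqref{eq:forcing} holds for the differences, with right-hand side $C([z_1]_T+[z_2]_T)\|z_1-z_2\|_T$, and the same linear estimates apply.
\end{proof}

We next identify the initial values.
For $z\in\Z_T$ as in the lemma and $\psi\in\cT$,
\begin{equation*}
\int_\cO u\cdot\psi\rd x=\int_\cO v\cdot\nabla X^\top(\psi\circ X)\rd y=\int_\cO v\cdot\psi\rd y+O(|\zeta|m_0),
\end{equation*}
and $|\zeta|m_0=O(t^{1/6})$.
Also $X(t)\to\mathrm{id}$ in $\rC^1$.
Therefore
\begin{equation}\label{eq:traces}
z(t)\to(u_0,d_0)\text{ in }V'\times\rL^1\quad\text{implies \eqref{eq:initial}.}
\end{equation}

\subsection{Properties of strong solutions}

\begin{lem}\label{lem:exponents}
Suppose that a solution has the $\rL^{p_1}$-$\rL^{q_1}$ regularity of \cite[Theorem~2.1]{BBHR} on compact subintervals of $(0,T]$, for one pair of exponents with $2/p_1+3/q_1<1$.
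Then it is a strong solution.
\end{lem}

\begin{proof}
Fix $t_0\in(0,T]$ and $s\ge\max\{p_1,q_1\}$, and take $\cS(t_0)$ as the reference configuration.
Near $t_0$, $|\zeta|$ is as small as we wish, and $v,\nabla v,n,\nabla n$ are bounded by the embedding of the trace space into $\rC^1$.
By \eqref{eq:rhs}, $\del_tn-\Delta n-a*\nabla^2n$ is bounded, and
\begin{equation*}
\|\del_tv+Av-\bP(a*\del_tv)-\bP\mdiv(\one_\cF\,a*\nabla v)\|_s\le C(1+\|\nabla^2n\|_s).
\end{equation*}
The two linear operators are small perturbations of those in (L1) and (L3).
They therefore have maximal regularity for both $(p_1,q_1)$ and $(s,s)$.
We multiply by cut-off functions in time and use uniqueness in the larger class.
This gives the $\rL^s$-regularity near $t_0$, first of $n$ and then of $v$.
\end{proof}

The next proposition shows that the auxiliary parts of the norm of $\Z_T$ are controlled automatically.

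\begin{prop}\label{prop:apriori}
There is $\eps_0>0$ with the following property.
Consider a strong solution with $\zeta(t)\to0$ as $t\to0$ and $\eps\coloneqq\|(u,\nabla d)\|_{\X_0}\le\eps_0$.
Then $z\in\Z_T$ for small $T$, and $\lim_{T\to0}[z]_T\le C\eps$.
Moreover, $z=z^L+\cN(z)$ for some $u_0\in V'$ and $d_0\colon\cF\to\bS^2$.
\end{prop}

\begin{proof}
For small $T$ we have $m_0\le C\eps_0t^{-1/2}$, and hence $|\zeta|\le C\eps_0t^{1/2}$.
For $a>0$, the quantity $P_a(z)$ is finite, and $t_a^{1/2}m_0\le C\eps_0$.
Inserting \eqref{eq:structure} and \eqref{eq:m1} into \eqref{eq:weights}, we find $P_a(z)\le C\eps_0P_a(z)+C$.
If $\eps_0$ is small, then $P_0(z)<\infty$ follows by letting $a\to0$.
Consequently $P_0(z)\to0$ as $T\to0$.

Next, \eqref{eq:transformed} and \eqref{eq:structure} give
\begin{equation*}
\|\del_tv\|_{V'}\le\|v\|_V+\|F\|_2+C\|f\|_p\le C\big(m_1+m_0^2+t^{1/2}m_2\big),
\end{equation*}
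so $t\del_tv\in\rL^p(0,T;V')$.
Integrating backwards from $T$, we get $\|v(t)\|_{V'}\le C't^{-1/p}$, with $C'$ depending on the solution.
Lemma~\ref{lem:xi} now yields $|\xi|\le C't^{-1/4-1/(2p)}$, and so $t^{1/3}|\xi|\to0$.
This proves the claims on $[z]_T$.

The difference $(\tilde v,\tilde n)=z-\cN(z)$ solves the homogeneous linear equations on $(0,T]$.
Since $\tilde v\in\rL^2(0,T;H_2)$, we have $\del_t\tilde v\in\rL^2(0,T;D_2')$.
Thus $\tilde v\in\rC([0,T];V')$ and $\tilde v=\mre^{-tA}u_0$ with $u_0\in V'$.
As $\tilde n$ is bounded, $\tilde n=\mre^{t\Delta}d_0$ for a weak-$*$ accumulation point $d_0$ of $\tilde n(t)$ as $t\to0$.
Finally, $n(t)\to d_0$ in $\rL^1$ by Lemma~\ref{lem:nonlinear}, so $|d_0|=1$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:local} and~\ref{thm:converse}}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Existence.}
By Lemma~\ref{lem:nonlinear}, there is $\eps_2>0$ such that $z\mapsto z^L+\cN(z)$ is a contraction of the ball $\{\|z-z^L\|_T\le\eps_2\}$ whenever $[z^L]_T\le\eps_2$.
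Here we use $|\mre^{t\Delta}d_0|\le1$.
If $\delta_0$ is small, Lemma~\ref{lem:linear} provides such a $T$.
Restricting the equation to shorter intervals, we see that the fixed point satisfies
\begin{equation}\label{eq:bound}
[z]_{T'}\le2[z^L]_{T'},\qquad0<T'\le T.
\end{equation}
It solves \eqref{eq:transformed}, and \eqref{eq:initial} holds by \eqref{eq:traces}.
The bound in $\X_0$ follows from \eqref{eq:bound} and Lemma~\ref{lem:linear}.

\emph{The director condition.}
In the original variables, $\varphi=|d|^2-1$ solves
\begin{equation}\label{eq:varphi}
\del_t\varphi+u\cdot\nabla\varphi-\Delta\varphi=2|\nabla d|^2\varphi,\qquad\del_\nu\varphi=0.
\end{equation}
After the transformation, this is a linear equation for $\varphi=|n|^2-1$.
Its right-hand side has the form of $G+g$ in \eqref{eq:rhs}, with one factor $n$, $\nabla n$ or $\nabla^2n$ in each term replaced by $\varphi$, $\nabla\varphi$ or $\nabla^2\varphi$.
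The quantity $\mu=\|\varphi\|_\infty+\|\nabla\varphi\|_{\X_T}+\|t\nabla^2\varphi\|_{p,p}$ is finite, and $\varphi(t)\to0$ in $\rL^1$.
So $\varphi$ is given by Duhamel's formula with zero initial value.
The proof of Lemma~\ref{lem:nonlinear} gives $\mu\le C[z]_T\,\mu$, and hence $\varphi=0$ if $\eps_2$ is small.
By Lemma~\ref{lem:exponents}, we have obtained a strong solution.

\emph{Uniqueness.}
By Proposition~\ref{prop:apriori}, \eqref{eq:traces} and the density of $\cT$ in $V$, two solutions as in the theorem satisfy $z_i=z^L+\cN(z_i)$ with the same $z^L$.
If $\eps_0$ is small, Lemma~\ref{lem:nonlinear} shows that they agree near $t=0$.
Suppose that they agree on $(0,t_0]$.
Near $t_0$, both $u$ and $\nabla d$ are bounded, so the $\X_0$-norms with initial time $t_0$ vanish.
The same argument, with reference configuration $\cS(t_0)$, shows that the solutions agree beyond $t_0$.
\end{proof}

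\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\eps=\|(u,\nabla d)\|_{\X_0}$, and take $(u_0,d_0)$ from Proposition~\ref{prop:apriori}.
Then \eqref{eq:initial} holds by \eqref{eq:traces}.
Lemma~\ref{lem:nonlinear} gives
\begin{equation*}
\lim_{T\to0}[z^L]_T\le\lim_{T\to0}\big([z]_T+C[z]_T^2\big)\le C\eps,
\end{equation*}
and the assertion follows from Proposition~\ref{prop:dataconverse}.
\end{proof}

\section{Proof of the global strong well-posedness}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Lemma~\ref{lem:linear}, $[z^L]_1\le C\delta$.
For small $\delta_1$, the construction in Section~\ref{sec:local} thus works with $T=1$.
It gives $[z]_1\le C\delta$ and $|\zeta|\le C\delta$ on $(0,1]$.
Let $\bar n(t)$ be the mean of $n(t)$ over $\cF$, and put $c=\bar n(1)$, so that $|c|\le1$.
By Poincar\'e's inequality and the trace theorem on $(\frac12,1)$, the norm of $(v(1),n(1)-c)$ in the trace space of maximal $\rL^p$-regularity is at most $C\delta$.

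We continue the solution on $(1,\infty)$ in the same reference configuration, with $\zeta$ starting from $\zeta(1)$.
We use the norm
\begin{equation*}
\|z\|_*\coloneqq\|\mre^{\eta t}m_2\|_{\rL^p(1,\infty)}+\|\mre^{\eta t}\del_tn\|_{p,p}+\|\mre^{\eta t}\nabla^2n\|_{p,p}+\|n-c\|_\infty.
\end{equation*}
The linear estimate follows from the splitting of the director in \cite[Section~7.1]{BBHR}.
The resolvents of $A$ and of the Neumann Laplacian are compact, so their spectra do not depend on $p$.
Since $\eta<\eta_0$, the operator $A-\eta$ has maximal regularity on the half-line, and so does $-\Delta-\eta$ on functions of mean value zero.
The derivative $\bar n'$ is the mean of the right-hand side, which is integrable in time.
Hence the solution of the linear problem with right-hand sides $(f_1,f_2)$ and initial value $z(1)$ satisfies
\begin{equation*}
\|z\|_*\le C\delta+C\|\mre^{\eta t}(f_1,f_2)\|_{p,p}.
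\end{equation*}

We have $\|n-\bar n\|_{\rW^{2,p}}\le C\|\Delta n\|_p$, and the trace space embeds into $\rC^1(\overline\cF)$.
Therefore
\begin{equation}\label{eq:decay}
\sup_{t\ge1}\mre^{\eta t}\big(\|v\|_{\rW^{1,\infty}}+\|n-\bar n\|_{\rW^{1,\infty}}\big)+\|\mre^{\eta t}m_1\|_{\rL^p(1,\infty)}\le C\|z\|_*,\qquad|\zeta|\le C(\delta+\|z\|_*).
\end{equation}
For small $\|z\|_*$, the estimates \eqref{eq:structure} now give
\begin{equation*}
\|\mre^{\eta t}(\bP\mdiv F+f,\,G+g)\|_{p,p}\le C(\delta+\|z\|_*)\|z\|_*.
\end{equation*}
Varying one factor at a time and using \eqref{eq:zeta}, we obtain the Lipschitz constant $C(\delta+\|z_1\|_*+\|z_2\|_*)$.
For small $\delta_1$, the contraction mapping principle yields a solution with $\|z\|_*\le C\delta$.

Since $\nabla d$ is bounded for $t\ge1$, testing \eqref{eq:varphi} with $\varphi$ and applying Gronwall's lemma shows that $|d|=1$ persists.
By Lemma~\ref{lem:exponents}, the solution is strong.
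The bound $|\zeta|\le C\delta$ keeps the body at the asserted distance from $\del\cO$.
As $\mre^{\eta t}\bar n'\in\rL^p(1,\infty)$ and $|\zeta'|\le C\delta\mre^{-\eta t}$, both $\bar n$ and $\zeta$ converge with an error of at most $C\delta\mre^{-\eta t}$.
The limit $d_\infty$ of $\bar n$ has length one by \eqref{eq:decay}.
The remaining estimates follow by transforming back, and the one for $\nabla\pi$ follows from the momentum equation.
\end{proof}

\begin{rem}\label{rem:degree}
We justify Remark~\ref{rem:main}(d).
Let $\cO=B(0,2)$, $\cS_0=\overline{B(0,1)}$, $u_0=0$ and $d_0(x)=\Xi_\eps(x/|x|)$.
Here $\Xi_\eps\colon\bS^2\to\bS^2$ is a smooth map of degree one which equals a constant $d_*$ outside a cap of radius $\eps$ and satisfies $|\nabla\Xi_\eps|\le C/\eps$.
As $\eps\to0$, we have $d_0\to d_*$ in $\rL^s$ for every $s<\infty$ and in $\rW^{1,s}$ for every $s<2$.
Theorem~\ref{thm:local} applies with $[u_0]_0=[d_0]_0=0$.
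The director is continuous up to $t=0$, because $\|n(t)-\mre^{t\Delta}d_0\|_\infty\le C[z]_t^2\to0$.
The degree of $d(t)|_{\del\cS(t)}$ thus equals one as long as the strong solution exists.
In particular, $d(t)$ cannot converge uniformly to a constant.
\end{rem}

\end{document}
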